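\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Oo}{\mathcal O}
\newcommand{\pP}{\mathscr P}
\newcommand{\lL}{\mathscr L}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\tg}{\widetilde\gamma}
\newcommand{\zreg}{\zeta_{\mathrm{reg}}}
\newcommand{\zsing}{\zeta_{\mathrm{sing}}}

\begin{document}

\title[A virial proof of the exotic expansion on cones]
{A virial proof of the exotic expansion of $\zeta$-functions on conic manifolds}
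\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirsten, Loya and Park determined the singularities of the $\zeta$-function of an arbitrary self-adjoint extension of a Laplace-type operator on a conic manifold. These include poles of arbitrarily high order and countably many logarithmic branch points. We give a short proof of their theorem. Green's formula, applied to an eigenfunction and its dilate, splits each eigenvalue into a part supported away from the tip and a quadratic form in the boundary values at the tip. The first part gives the usual poles, by the theory for smooth manifolds. The second is summed by one more application of Green's formula and gives all the exotic singularities. The proof needs no parametrix at the tip, no eigenvalue equation and no comparison with the Friedrichs extension.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Kirsten, Loya and Park \cite[Theorem 2.1]{KLP} on $\zeta$-functions of conic manifolds. On a smooth compact $n$-manifold, the $\zeta$-function of a Laplacian is meromorphic, with at most simple poles at the points $s=\frac{n-k}{2}\notin-\N_0$, where $k\in\N_0=\{0,1,2,\dots\}$. Their theorem says that a boundary condition at a cone tip can add poles of any order and logarithmic branch points, and it computes them from a finite determinant. Our proof has three parts.
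\begin{enumerate}[\it (1)]
\item Near the tip the operator is homogeneous under dilations. This yields a virial identity for each eigenfunction, which splits the $\zeta$-function, term by term, into two series.
\item The first series involves the eigenfunctions only away from the tip, so it has the poles familiar from smooth manifolds.
\item The second series involves only their boundary values at the tip. Up to an entire function, it is the Mellin transform of an elementary function.
\end{enumerate}

\subsection{A simple example}\label{ss:example}
Puncture a smooth bounded plane domain and put the Dirichlet condition on the outer boundary. An $L^2$ eigenfunction of the Laplacian then behaves like $(2\pi)^{-1/2}(c^++c^-\log r)$ near the puncture. The self-adjoint conditions there are
\[
c^+\cos\theta+c^-\sin\theta=0,\qquad \theta\in[0,\pi).
\]
For normalized eigenfunctions with eigenvalues $\mu_j$, the virial identity reads
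\[
2\mu_j=(\text{an integral over a region away from the puncture})-|c_j^-|^2 .
\]
Multiply by $\frac12\mu_j^{-s-1}$ and sum over $j$. Every unusual singularity of the $\zeta$-function must then come from $-\frac12\sum|c_j^-|^2\mu_j^{-s-1}$. This series vanishes for $\theta=\frac\pi2$, the Friedrichs extension. For every other $\theta$ we shall see that it differs by an entire function from
\begin{equation}\label{e:simple}
-\frac{\sin\pi s}{\pi}\,e^{-2\kappa s}\log s,\qquad \kappa=\log2-\gamma-\tan\theta,
\end{equation}
where $\gamma$ is Euler's constant.

\subsection{Operators on conic manifolds}\label{ss:setting}
We work in the setting of \cite{BS,KLP}. Let $M$ be a compact $n$-manifold whose boundary $\Gamma$ has a collar $[0,\varepsilon)_r\times\Gamma$ with product metric, and let $E$ be a Hermitian bundle over $M$. Let $\Delta$ be a symmetric, nonnegative, elliptic second order operator on $C_c^\infty(M\setminus\Gamma,E)$ which on the collar equals
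\begin{equation}\label{e:Delta}
-\partial_r^2+r^{-2}A_\Gamma .
\end{equation}
Here $A_\Gamma\ge-\frac14$ is a Laplace-type operator on $\Gamma$. The Laplacian of a conic metric takes this form after a Liouville transformation. We allow further boundary components up to which $\Delta$ is smooth. On these we fix a local self-adjoint boundary condition, elliptic with parameter, and include it in every domain below.

Let $\phi_1,\dots,\phi_q$ be an orthonormal eigenbasis for the part of the spectrum of $A_\Gamma$ in $[-\frac14,\frac34)$. Write the eigenvalues as $\nu_m^2-\frac14$, where
\[
0=\nu_1=\dots=\nu_{q_0}<\nu_{q_0+1}\le\dots\le\nu_q<1 .
\]
The self-adjoint extensions $\Delta_L$ of $\Delta$ correspond to the Lagrangian subspaces $L$ of a symplectic space $V=\C^{2q}$; see Section \ref{s:SAE}. If $\mu_1\le\mu_2\le\cdots$ are the eigenvalues of $\Delta_L$, then
\[
\zeta(s,\Delta_L)=\sum_{\mu_j\ne0}\mu_j^{-s}.
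\]
The finitely many negative eigenvalues contribute an entire function, whichever branch is chosen for their powers.

The Friedrichs extension was analyzed by Cheeger \cite{Ch} and by Br\"uning and Seeley \cite{BS}. Unusual poles for other extensions were found by Mooers \cite{Mo} and by Falomir, Muschietti and Pisani \cite{FMP}. The original proof of the general theorem \cite{KLP} derives an eigenvalue equation on a truncated cone and studies it by contour integration. It passes to $M$ by gluing the resolvents of several auxiliary problems, using Mooers' heat kernel and a resolvent expansion from the cone calculus. Gil, Krainer and Mendoza \cite{GKM} obtained resolvent expansions for general cone operators, and Vertman \cite{Ve} recovered the one-dimensional logarithmic case from Mooers' construction.

The closest earlier alternative is due to Hillairet and Kokotov \cite{HK}, who recover the exotic terms on flat conical surfaces by comparing $\Delta_L$ with the Friedrichs extension through Krein's formula. See also \cite{FP} for one dimension and \cite{Li} for a recent treatment by Weyl functions. That route takes the Friedrichs case as an input, and in \cite{HK} it also uses a heat parametrix on the cone. The proof below needs neither, and the Friedrichs case is one instance of it. Its inputs are the description of the extensions, which is needed to state the theorem, the heat expansion on a \emph{smooth} manifold, and the behavior of $K_\nu$ at $0$ and $\infty$.

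Several ingredients have earlier sources. The virial identity goes back to Rellich \cite{Re}, and its extra term for a domain that is not dilation invariant is discussed by Esteve, Falceto and Giri \cite{EFG}. The dilation flow on $V$ and projections like our $\Pi(\rho)$ are central in \cite{GKM}. Our matrix $W(\rho)$ encodes the $S$-matrix of the cone in \cite{HK}, and \eqref{e:weyl} is a form of the partial fraction expansion of a Weyl function, cf.\ \cite{DM}. The integral in Section \ref{s:modelzeta} is of the type evaluated in \cite{KLP}. What appears to be new is to sum the virial identity over the spectrum, and so to obtain the regular and singular parts at once.

Section \ref{s:statement} states the theorem. Section \ref{s:SAE} proves the virial identity, and Section \ref{s:model} sums its boundary terms. Section \ref{s:modelzeta} evaluates the resulting integral, and Section \ref{s:proof} completes the proof.

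\section{Statement and examples of results}\label{s:statement}

\subsection{Statement of main result}
Fix a Lagrangian $L\subset V$. It has dimension $q$, so it is the kernel of a matrix $\Cc=(\Aa\ \ \Bb)$ with $q\times q$ blocks. Put $\tg=\log2-\gamma$ and, for $m>q_0$,
\[
\tau_m=2^{2\nu_m}\frac{\Gamma(1+\nu_m)}{\Gamma(1-\nu_m)} .
\]
The statement uses the following algorithm from \cite{KLP}.

{\bf Step 1.} With $\Theta(x,y)=\diag\big(x\,\Id_{q_0},\ \tau_{q_0+1}y^{2\nu_{q_0+1}},\dots,\tau_qy^{2\nu_q}\big)$, set
\[
p(x,y)=\det\begin{pmatrix}\Aa&\Bb\\ \Theta(x,y)&\Id_q\end{pmatrix}
=\det\big(\Aa-\Bb\,\Theta(x,y)\big)=\sum a_{j\alpha}x^jy^{2\alpha}.
\]
This finite sum is not identically zero (Lemma \ref{l:nonzero}). Let $(\alpha_0,j_0)$ be the lexicographically first pair $(\alpha,j)$ with $a_{j\alpha}\neq0$, and write
\begin{equation}\label{e:pfactor}
p(x,y)=a_{j_0\alpha_0}x^{j_0}y^{2\alpha_0}\Big(1+\sum b_{k\beta}x^ky^{2\beta}\Big).
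\end{equation}
Each term of the last sum has either $\beta>0$, or $\beta=0$ and $k>0$.

{\bf Step 2.} Expand the logarithm formally:
\begin{equation}\label{e:c}
\log\Big(1+\sum b_{k\beta}x^ky^{2\beta}\Big)=\sum c_{\ell\xi}\,x^\ell y^{2\xi}.
\end{equation}
The exponents $\xi$ are nonnegative and have no finite accumulation point. For each $\xi$, the integers $\ell$ that occur are bounded below.

{\bf Step 3.} Let $\pP$ and $\lL$ be the sets of those $\xi$ for which, respectively,
\[
p_\xi=\min\{\ell\le0: c_{\ell\xi}\ne0\}\qquad\text{and}\qquad
\ell_\xi=\min\{\ell>0: c_{\ell\xi}\ne0\}
\]
are minima of nonempty sets.

\begin{theorem}[Kirsten--Loya--Park]\label{t:main}
For every Lagrangian $L\subset V$, the series $\zeta(s,\Delta_L)$ converges for $\Re s>\frac n2$, and
\[
\zeta(s,\Delta_L)=\zreg(s,\Delta_L)+\zsing(s,\Delta_L).
\]
The function $\zreg$ is meromorphic on $\C$. It has at most simple poles, at $s=\frac{n-k}2\notin-\N_0$ for $k\in\N_0$ and, if $\dim\Gamma>0$, at $s=0$. The function $\zsing$ is holomorphic on $\C\setminus(-\infty,0]$ and has the expansion
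\begin{multline}\label{e:main}
\zsing(s,\Delta_L)\sim\frac{\sin\pi s}{\pi}\bigg\{(j_0-q_0)e^{-2\tg s}\log s\\
+\sum_{\xi\in\pP}\frac{f_\xi(s)}{(s+\xi)^{|p_\xi|+1}}
+\sum_{\xi\in\lL}g_\xi(s)\log(s+\xi)\bigg\}.
\end{multline}
This means that, for each $N\in\N$, restricting both sums to $\xi\le N$ leaves a remainder that is holomorphic for $\Re s\ge-N$. The functions $f_\xi$ and $g_\xi$ are entire and are given by
\begin{align}
f_\xi(s)&=s\,e^{-2\tg(s+\xi)}\sum_{k=0}^{|p_\xi|}(-1)^kc_{-k,\xi}\,\frac{k!}{2^k}\,(s+\xi)^{|p_\xi|-k},\label{e:f}\\
g_\xi(s)&=s\,e^{-2\tg(s+\xi)}\sum_{\ell\ge\ell_\xi}c_{\ell\xi}\,\frac{2^\ell}{(\ell-1)!}\,(s+\xi)^{\ell-1}.\label{e:g}
\end{align}
In particular,
\[
f_\xi(-\xi)=(-1)^{|p_\xi|+1}c_{p_\xi\xi}\,\xi\,\frac{|p_\xi|!}{2^{|p_\xi|}},
\]
and near $s=-\xi$,
\[
g_\xi(s)=\begin{cases}
c_{\ell_0,0}\,\dfrac{2^{\ell_0}}{(\ell_0-1)!}\,s^{\ell_0}+\Oo(s^{\ell_0+1})&\text{if }\xi=0,\\[2ex]
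-c_{\ell_\xi\xi}\,\dfrac{\xi\,2^{\ell_\xi}}{(\ell_\xi-1)!}\,(s+\xi)^{\ell_\xi-1}+\Oo\big((s+\xi)^{\ell_\xi}\big)&\text{if }\xi>0.
\end{cases}
\]
\end{theorem}

\begin{remark}
Thus $\zeta(s,\Delta_L)$ is holomorphic on $\C\setminus(-\infty,0]$ apart from the usual poles on the positive axis, which is how the word ``holomorphic'' in \cite[Theorem 2.1]{KLP} must be read. The resolvent and heat trace expansions of \cite{KLP} are separate results and are not treated here.
\end{remark}

\subsection{Examples}
Both examples are taken from \cite{KLP}.

\begin{example}
In Section \ref{ss:example} we have $q=q_0=1$ and $p=\cos\theta-x\sin\theta$. For $\theta\ne\frac\pi2$ this gives $j_0=0$ and $c_{\ell0}=-(\tan\theta)^\ell/\ell$. By \eqref{e:g}, $g_0(s)=e^{-2\tg s}(1-e^{2s\tan\theta})$, so \eqref{e:main} reduces to \eqref{e:simple}.
\end{example}

\begin{example}
Let $q_0=1$, $q=2$, $\nu=\nu_2$, $\tau=\tau_2$, and
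\[
\Aa=\begin{pmatrix}-1&1\\0&0\end{pmatrix},\qquad \Bb=\begin{pmatrix}0&0\\1&-1\end{pmatrix}.
\]
Then $p=x(1-\tau x^{-1}y^{2\nu})$, so $j_0=1$ and $c_{-k,\nu k}=-\tau^k/k$. Hence
\[
\zsing(s,\Delta_L)\sim\frac{s\sin\pi s}{\pi}\sum_{k\ge1}(-1)^{k+1}(k-1)!\Big(\frac\tau2\Big)^k\frac{e^{-2\tg(s+\nu k)}}{(s+\nu k)^{k+1}},
\]
and the orders of the poles are unbounded.
\end{example}

\section{Self-adjoint extensions and dilations}\label{s:SAE}

\subsection{The maximal domain}
Let $\dom_{\max}$ be the space of $u\in L^2(M,E)$ with $\Delta u\in L^2(M,E)$. Set
\[
\psi_m^+=r^{1/2},\quad\psi_m^-=r^{1/2}\log r\quad(m\le q_0),\qquad
\psi_m^\pm=\frac{r^{1/2\pm\nu_m}}{\sqrt{2\nu_m}}\quad(m>q_0).
\]
Write elements of $V=\C^{2q}$ as $v=(v^+,v^-)$ with $v^\pm\in\C^q$, and define the nondegenerate form
\[
\omega(v,w)=\sum_{m=1}^q\epsilon_m\big(v_m^+\overline{w_m^-}-v_m^-\overline{w_m^+}\big),\qquad
\epsilon_m=\begin{cases}-1&m\le q_0,\\ 1&m>q_0.\end{cases}
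\]
A subspace is \emph{Lagrangian} if it equals its $\omega$-orthogonal complement. The following classical facts define the operators $\Delta_L$; see \cite{Ch,BS}, \cite[Proposition 2.4]{Mo} and \cite[Chapter I]{Le}.

\begin{proposition}\label{p:domain}
Each $u\in\dom_{\max}$ has a boundary vector $\vec u=(c^+,c^-)\in V$, determined by
\[
\langle u(r,\cdot),\phi_m\rangle_{L^2(\Gamma)}=c_m^+\psi_m^+(r)+c_m^-\psi_m^-(r)+\Oo(r^{3/2})\qquad(r\to0).
\]
For $u,w\in\dom_{\max}$ we have Green's formula
\begin{equation}\label{e:green}
\langle\Delta u,w\rangle-\langle u,\Delta w\rangle=\omega(\vec u,\vec w).
\end{equation}
The self-adjoint extensions of $\Delta$ are the operators $\Delta_L$ with domain $\{u\in\dom_{\max}:\vec u\in L\}$, for $L$ Lagrangian. Each is bounded below and has discrete spectrum.
\end{proposition}

Fix $0<\delta<\varepsilon/4$ and a smooth real cutoff $\chi(r)$, equal to $1$ for $r\le3\delta$ and to $0$ for $r\ge4\delta$ and off the collar. Taking $w=\chi\psi_m^\pm\phi_m$ in \eqref{e:green} shows that $u\mapsto\vec u$ is continuous in the graph norm.

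Rescaling $\psi_m^+$ and $\psi_m^-$ by a common constant multiplies $\Aa$ and $\Bb$ on the right by the same diagonal matrix, and so multiplies $p$ by a nonzero constant. Theorem \ref{t:main} is therefore the same with or without the factors $\sqrt{2\nu_m}$.

\subsection{The virial identity}
Identify $V$ with the span of the $\psi_m^\pm\phi_m$. The operator $r\partial_r$ preserves this span; let $D$ be its matrix. The substitution $r\mapsto e^tr$ then acts on boundary vectors by $e^{tD}$. Let
\[
P=[\Delta,\chi]\,r\partial_r=-(2\chi'\partial_r+\chi'')\,r\partial_r ,
\]
a second order operator supported in $3\delta\le r\le4\delta$. From now on $\{u_j\}$ is an orthonormal eigenbasis of $\Delta_L$, with eigenvalues $\mu_j$ and boundary vectors $v_j=\vec u_j\in L$.

\begin{proposition}\label{p:virial}
For every $j$,
\begin{equation}\label{e:virial}
2\mu_j=2\mu_j\langle(1-\chi)u_j,u_j\rangle-\langle Pu_j,u_j\rangle+\omega(Dv_j,v_j).
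\end{equation}
\end{proposition}

\begin{proof}
Drop the index $j$, and for small $t$ let $u^t(r,\cdot)=u(e^tr,\cdot)$. By \eqref{e:Delta}, $\Delta u^t=e^{2t}\mu\,u^t$ near the support of $\chi$. So $\chi u^t$ lies in $\dom_{\max}$, with boundary vector $e^{tD}v$. Green's formula for $\chi u^t$ and $u$ is
\[
(e^{2t}-1)\mu\,\langle\chi u^t,u\rangle+\langle[\Delta,\chi]u^t,u\rangle=\omega(e^{tD}v,v).
\]
The factor $\langle\chi u^t,u\rangle$ is continuous in $t$, because dilations are strongly continuous on $L^2$. The second term is smooth in $t$, because $u$ is smooth for $r>0$. Differentiating at $t=0$ gives
\[
2\mu\langle\chi u,u\rangle+\langle Pu,u\rangle=\omega(Dv,v),
\]
which is \eqref{e:virial} since $\|u\|=1$.
\end{proof}

\section{The model problem}\label{s:model}

\subsection{Decaying solutions on the cone}
Let $w_m(r)$ be a constant multiple of $r^{1/2}K_{\nu_m}(r)$, where $K_\nu$ is the modified Bessel function. Then $w_m(\rho r)\phi_m$ solves $(\Delta+\rho^2)w=0$ on the collar for every $\rho>0$. Both $w_m$ and $w_m'$ are $\Oo(e^{-r})$ as $r\to\infty$ \cite[\S9.7]{AS}. By the series for $K_0$ and for $K_\nu=\frac{\pi}{2\sin\pi\nu}(I_{-\nu}-I_\nu)$ \cite[\S9.6]{AS}, we can choose the constants so that, as $r\to0$,
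\[
w_m=\begin{cases}\tg\,\psi_m^+-\psi_m^-+\Oo(r^{3/2})&m\le q_0,\\
\psi_m^+-\tau_m\psi_m^-+\Oo(r^{3/2})&m>q_0.\end{cases}
\]
Let $W(\rho)$ be the $2q\times q$ matrix whose $m$th column is the boundary vector of $\chi(r)w_m(\rho r)\phi_m$. Then $W(\rho)=e^{(\log\rho)D}W(1)$, so
\begin{equation}\label{e:flow}
\rho\,W'(\rho)=D\,W(\rho).
\end{equation}
For large $\rho$ we use the abbreviations
\[
x=(\tg-\log\rho)^{-1},\qquad y=\rho^{-1}.
\]
Replacing $r$ by $\rho r$ in the expansion of $w_m$ gives
\[
W(\rho)=\rho^{1/2}\begin{pmatrix}\Id_q\\-\Theta(x,y)\end{pmatrix}
\diag\big(x^{-1}\Id_{q_0},\ \rho^{\nu_{q_0+1}},\dots,\rho^{\nu_q}\big).
\]
Therefore
\begin{equation}\label{e:F}
F(\rho):=\det\big(\Cc\,W(\rho)\big)=\rho^{\,q/2+\nu_1+\dots+\nu_q}\,x^{-q_0}\,p(x,y).
\end{equation}

\begin{lemma}\label{l:nonzero}
The function $p$ is not identically zero. For large $\rho$ the matrix $\Cc W(\rho)$ is invertible, and the norm of its inverse is bounded by a power of $\rho$.
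\end{lemma}

\begin{proof}
Evaluate $\Theta$ at $(-i,e^{i\pi/2})$. Its diagonal entries $\theta_m$ are $-i$ or $\tau_me^{i\pi\nu_m}$, so $\epsilon_m\Im\theta_m>0$ for all $m$. If $(\Aa-\Bb\Theta)a=0$, then $v=(a,-\Theta a)$ lies in $L$, and
\[
0=\omega(v,v)=2i\sum\epsilon_m(\Im\theta_m)|a_m|^2 .
\]
Thus $a=0$, and $p$ does not vanish at this point.

As $\rho\to\infty$, the bracket in \eqref{e:pfactor} tends to $1$. By \eqref{e:F}, $|F(\rho)|$ is then bounded below by a power of $\rho$, and Cramer's rule gives the rest.
\end{proof}

\subsection{Summing the boundary terms}
Fix $\rho_0$ large enough for Lemma \ref{l:nonzero} and Section \ref{s:modelzeta}, and such that $T=\rho_0^2$ exceeds $1-\mu_1$ and is not an eigenvalue. For $\lambda\ge T$ put
\[
h_j(\lambda)=\frac1{\mu_j+T}-\frac1{\mu_j+\lambda}.
\]

\begin{proposition}\label{p:sum}
We have $\sum_j|v_j|^2(\mu_j+T)^{-2}<\infty$, and for $\rho\ge\rho_0$,
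\begin{equation}\label{e:sum}
\sum_j\omega(Dv_j,v_j)\,h_j(\rho^2)=\frac{\rho F'(\rho)}{F(\rho)}+\mathrm{const}+\Oo(e^{-\delta\rho}).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Pi(\rho)=W(\Cc W)^{-1}\Cc$, where $W=W(\rho)$. Since $\Cc\Pi=\Cc$, we have $\Pi z-z\in L$ for all $z\in V$. Given $z$, put $a=(\Cc W)^{-1}\Cc z$ and
\[
w=\chi\sum_ma_mw_m(\rho r)\phi_m,\qquad
g_\rho=w-(\Delta_L+\rho^2)^{-1}(\Delta+\rho^2)w .
\]
Then $\vec w=\Pi(\rho)z$, so
\[
(\Delta+\rho^2)g_\rho=0\qquad\text{and}\qquad \vec g_\rho-z\in L .
\]
Write $\vec g_\rho=G(\rho)z$. The section $(\Delta+\rho^2)w$ is supported where $\chi'\ne0$. By the decay of $w_m$ and Lemma \ref{l:nonzero}, its norm is $\Oo(e^{-\delta\rho})|z|$. Also $(\Delta_L+\rho^2)^{-1}$ is bounded from $L^2$ to the graph norm, uniformly for $\rho\ge\rho_0$. Hence
\begin{equation}\label{e:GPi}
G(\rho)=\Pi(\rho)+\Oo(e^{-\delta\rho}).
\end{equation}

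Since $\omega$ vanishes on $L\times L$, Green's formula for $g_\rho$ and $u_j$ gives
\[
\langle g_\rho,u_j\rangle=-\frac{\omega(z,v_j)}{\mu_j+\rho^2}.
\]
These numbers are square summable. Taking $\rho=\rho_0$ and letting $z$ run through a basis of $V$ proves the first assertion.

The difference $g_\rho-g_{\rho_0}$ lies in the domain of $\Delta_L$, so its eigenfunction expansion converges in the graph norm. Taking boundary vectors term by term,
\begin{equation}\label{e:weyl}
G(\rho)z-G(\rho_0)z=\sum_jh_j(\rho^2)\,\omega(z,v_j)\,v_j .
\end{equation}
Replace $z$ by $Dz$ and take the trace of the resulting maps of $V$. The map $z\mapsto\omega(Dz,v)v$ has trace $\omega(Dv,v)$, so the left side of \eqref{e:sum} equals $\tr(G(\rho)D)-\tr(G(\rho_0)D)$. Finally, by \eqref{e:flow} and Jacobi's formula for the derivative of a determinant,
\[
\tr(\Pi D)=\tr\big((\Cc W)^{-1}\Cc DW\big)=\rho\,\tr\big((\Cc W)^{-1}(\Cc W)'\big)=\frac{\rho F'}{F}.
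\]
Together with \eqref{e:GPi}, this proves \eqref{e:sum}.
\end{proof}

\section{The zeta function for the model problem}\label{s:modelzeta}

We now find the singularities of
\begin{equation}\label{e:Z}
Z(s)=\frac{\sin\pi s}{\pi}\int_{\rho_0}^\infty\rho^{-2s}\,\frac{F'(\rho)}{F(\rho)}\,d\rho,\qquad\Re s>0 .
\end{equation}
The sign $\equiv$ denotes equality modulo an entire function.

\subsection{A basic lemma}

\begin{lemma}\label{l:laplace}
Let $C(x)=\sum c_\ell x^\ell$ be holomorphic on a neighborhood of $\{|x|\le1/R\}$, except for a possible pole at $0$. Suppose that $\log\rho_0-\tg>R$. Then, with $x=(\tg-\log\rho)^{-1}$,
\[
\int_{\rho_0}^\infty\rho^{-2s-1}C(x)\,d\rho\equiv
e^{-2\tg s}\bigg\{\sum_{k\ge0}c_{-k}\frac{(-1)^kk!}{(2s)^{k+1}}
+\log s\sum_{\ell\ge1}c_\ell\frac{(2s)^{\ell-1}}{(\ell-1)!}\bigg\},
\]
and the last series is entire.
\end{lemma}

\begin{proof}
Put $t=\log\rho-\tg$, $t_0=\log\rho_0-\tg$ and $z=2s$. The integral becomes $e^{-\tg z}\int_{t_0}^\infty e^{-zt}C(-1/t)\,dt$. The polynomial part of $C(-1/t)$ gives the first sum, because $\int_{t_0}^\infty e^{-zt}t^k\,dt\equiv k!\,z^{-k-1}$. The remaining part $H(t)=\sum_{\ell\ge1}c_\ell(-t)^{-\ell}$ satisfies
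\[
H(t)=\frac1{2\pi i}\oint_{|a|=R}\frac{H(a)}{t-a}\,da\qquad(t>R).
\]
The function $I(z,a)=\int_{t_0}^\infty e^{-z(t-a)}(t-a)^{-1}dt$ has $\partial_zI=-e^{-z(t_0-a)}/z$. Hence
\[
I(z,a)+\log z=I(1,a)+\int_1^z\frac{1-e^{-\sigma(t_0-a)}}{\sigma}\,d\sigma
\]
is entire in $z$ and jointly continuous in $(z,a)$. It follows that
\[
\int_{t_0}^\infty e^{-zt}H(t)\,dt\equiv-\frac{\log z}{2\pi i}\oint_{|a|=R}e^{-za}H(a)\,da
=\log z\sum_{\ell\ge1}c_\ell\frac{z^{\ell-1}}{(\ell-1)!}.
\]
The contour integral is entire in $z$, so we may replace $\log z$ by $\log s$.
\end{proof}

\subsection{The singularities of $Z$}

\begin{proposition}\label{p:Z}
The function $Z$ continues holomorphically to $\C\setminus(-\infty,0]$ and has the expansion on the right of \eqref{e:main}, with $f_\xi$ and $g_\xi$ given by \eqref{e:f} and \eqref{e:g}.
\end{proposition}

\begin{proof}
Let $\Phi(\rho)$ be the principal logarithm of the bracket in \eqref{e:pfactor}, so that $\Phi(\rho)\to0$ as $\rho\to\infty$. By \eqref{e:F},
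\[
\frac{F'(\rho)}{F(\rho)}=\frac{\mathrm{const}}{\rho}+\frac{(j_0-q_0)\,x}{\rho}+\Phi'(\rho).
\]
The first term contributes an entire function to $Z$, since $\sin\pi s$ cancels its pole at $s=0$. Apply Lemma \ref{l:laplace} to the second term, and integrate the third by parts:
\begin{equation}\label{e:parts}
Z(s)\equiv\frac{\sin\pi s}{\pi}\bigg\{(j_0-q_0)e^{-2\tg s}\log s+2s\int_{\rho_0}^\infty\rho^{-2s-1}\Phi(\rho)\,d\rho\bigg\}.
\end{equation}

Write the bracket in \eqref{e:pfactor} as $B_0(x)+\sum_{\beta>0}B_\beta(x)y^{2\beta}$. Here $B_0$ is a polynomial with $B_0(0)=1$, and the $B_\beta$ are Laurent polynomials. Choose $R$ with $|B_0-1|<\frac12$ for $|x|\le1/R$, and take $\log\rho_0>\tg+R$. Then
\[
\Phi=\log B_0(x)+\log\Big(1+\sum_{\beta>0}\frac{B_\beta(x)}{B_0(x)}\,y^{2\beta}\Big).
\]
The finite sum over $\beta$ decays like a negative power of $\rho$, since $1/x$ grows only logarithmically. Replace the last logarithm by a Taylor polynomial of high degree and collect the powers of $y$. For each $N$ this gives an $N'>N$ with
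\[
\Phi(\rho)=\sum_{\xi\le N}C_\xi(x)\,\rho^{-2\xi}+\Oo(\rho^{-2N'}).
\]
Here $C_0=\log B_0$, and each other $C_\xi$ is a polynomial in the quotients $B_\beta/B_0$. So every $C_\xi$ satisfies the hypothesis of Lemma \ref{l:laplace}, and by \eqref{e:c} its Laurent series is $\sum_\ell c_{\ell\xi}x^\ell$.

The remainder contributes to \eqref{e:parts} a function holomorphic for $\Re s>-N'$. Lemma \ref{l:laplace}, with $s+\xi$ in place of $s$, gives
\[
2s\int_{\rho_0}^\infty\rho^{-2(s+\xi)-1}C_\xi(x)\,d\rho\equiv\frac{f_\xi(s)}{(s+\xi)^{|p_\xi|+1}}+g_\xi(s)\log(s+\xi),
\]
where the first term is absent if $\xi\notin\pP$ and the second if $\xi\notin\lL$. As $N$ is arbitrary, the proposition follows.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

Multiply \eqref{e:virial} by $\frac12\mu_j^{-s-1}$ and sum over $\mu_j\ne0$. This gives $\zeta=\zreg+\zsing$, where
\begin{align}
\zreg(s,\Delta_L)&:=\sum_{\mu_j\ne0}\mu_j^{-s}\langle(1-\chi)u_j,u_j\rangle-\frac12\sum_{\mu_j\ne0}\mu_j^{-s-1}\langle Pu_j,u_j\rangle,\label{e:reg}\\
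\zsing(s,\Delta_L)&:=\frac12\sum_{\mu_j\ne0}\mu_j^{-s-1}\,\omega(Dv_j,v_j).\label{e:sing}
\end{align}
We shall see that all three series converge absolutely for large $\Re s$.

\subsection{The regular part}
Let $Y$ be the smooth compact manifold obtained by deleting $\{r<\delta\}$ from $M$, and let $\Delta_Y$ be $\Delta$ on $Y$ with the Dirichlet condition at $r=\delta$. We use the following standard facts about smooth boundary problems; see \cite{Gr} and \cite[Chapter 1]{Gi}. The kernel of $e^{-t\Delta_Y}$ is smooth. As $t\to0$, each of its derivatives is bounded by a power of $1/t$, and is $\Oo(t^\infty)$ on compact sets disjoint from the diagonal. Moreover,
\begin{equation}\label{e:heat}
\Tr\big(e^{-t\Delta_Y}(1-\chi)\big)\sim\sum_{k\ge0}a_k\,t^{(k-n)/2},\qquad
\Tr\big(e^{-t\Delta_Y}P\big)\sim\sum_{k\ge0}a_k'\,t^{k-1-n/2}.
\end{equation}
The second expansion proceeds in integer steps because $P$ is a second order differential operator supported in the interior of $Y$.

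\begin{proposition}\label{p:reg}
The series in \eqref{e:reg} converge absolutely for large $\Re s$. The function $\zreg$ is meromorphic on $\C$, with at most simple poles at $s=\frac{n-k}2\notin-\N_0$ and, if $n$ is even, at $s=0$.
\end{proposition}

\begin{proof}
Let $Q$ be $1-\chi$ or $P$. Let $\eta$ be a smooth function that vanishes near $\{r\le\delta\}$ and equals $1$ off $\{r<2\delta\}$. Then $\eta\,e^{-t\Delta_Y}$ maps into the domain of $\Delta_L$, and $\eta Q=Q\eta=Q$. Duhamel's formula gives
\[
e^{-t\Delta_L}Q=\eta\,e^{-t\Delta_Y}Q-\int_0^te^{-(t-t')\Delta_L}\,[\Delta,\eta]\,e^{-t'\Delta_Y}Q\,dt'.
\]
The operators $\eta\,e^{-t\Delta_Y}Q$ and $[\Delta,\eta]e^{-t\Delta_Y}Q$ have smooth kernels on $Y\times Y$. The first has trace norm $\Oo(t^{-d})$ for some $d$. The second has trace norm $\Oo(t^\infty)$, since $[\Delta,\eta]$ and $Q$ have disjoint supports. Computing the trace in the basis $\{u_j\}$, we obtain, as $t\to0$,
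\[
\sum_je^{-t\mu_j}|\langle Qu_j,u_j\rangle|=\Oo(t^{-d}),\qquad
\sum_je^{-t\mu_j}\langle Qu_j,u_j\rangle=\Tr(e^{-t\Delta_Y}Q)+\Oo(t^\infty).
\]

Now insert $\mu^{-s}=\Gamma(s)^{-1}\int_0^\infty t^{s-1}e^{-t\mu}\,dt$ for the positive eigenvalues. Omitting the other eigenvalues changes the heat sums only by power series in $t$. The first estimate gives absolute convergence for large $\Re s$. By the second estimate and \eqref{e:heat}, the first series in \eqref{e:reg} continues meromorphically with at most simple poles at $s=\frac{n-k}2$, and the zeros of $1/\Gamma(s)$ remove those in $-\N_0$. The second series has at most simple poles at $s=\frac n2-k$, and the zeros of $1/\Gamma(s+1)$ remove those at negative integers.
\end{proof}

\subsection{The singular part}

\begin{proposition}\label{p:sing}
The series \eqref{e:sing} converges absolutely for $\Re s>1$, and $\zsing(s,\Delta_L)\equiv Z(s)$.
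\end{proposition}

\begin{proof}
By Proposition \ref{p:sum},
\begin{equation}\label{e:summable}
\sum_j|\omega(Dv_j,v_j)|\,(\mu_j+T)^{-2}<\infty,
\end{equation}
which gives the convergence. For $\Re s>0$ put
\[
J_j(s)=\frac{\sin\pi s}{\pi}\int_T^\infty\lambda^{-s-1}h_j(\lambda)\,d\lambda
=\frac{\sin\pi s}{\pi s}\int_T^\infty\frac{\lambda^{-s}\,d\lambda}{(\mu_j+\lambda)^2}.
\]
Consider first the finitely many $j$ with $|\mu_j|<T$. Expanding in powers of $\mu_j/\lambda$ shows that the last integral has at most simple poles at $s=-1,-2,\dots$, so $J_j$ is entire.

Every other $j$ has $\mu_j>T$. For $0<\Re s<1$ we have the beta integral
\[
\int_0^\infty\frac{\lambda^{-s}\,d\lambda}{(\mu_j+\lambda)^2}=\frac{\pi s}{\sin\pi s}\,\mu_j^{-s-1}.
\]
Expanding the part over $[0,T]$ in powers of $\lambda/\mu_j$ gives
\[
\mu_j^{-s-1}-J_j(s)=\frac{\sin\pi s}{\pi s}\sum_{k\ge1}\frac{(-1)^{k-1}k\,T^{k-s}}{(k-s)\,\mu_j^{k+1}},
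\]
and this persists for $\Re s>0$ by continuation. The right side is entire. It is $\Oo(\mu_j^{-2})$ locally uniformly in $s$, because $T/\mu_j$ stays bounded away from $1$. By \eqref{e:summable}, these differences sum to an entire function when weighted by $\omega(Dv_j,v_j)$. Thus
\[
\zsing(s,\Delta_L)\equiv\frac12\sum_j\omega(Dv_j,v_j)\,J_j(s).
\]

Since $0\le h_j(\lambda)\le\lambda(\mu_j+T)^{-2}$, we may sum under the integral when $\Re s>1$. With $\lambda=\rho^2$, Proposition \ref{p:sum} gives
\[
\zsing(s,\Delta_L)\equiv\frac{\sin\pi s}{\pi}\int_{\rho_0}^\infty\rho^{-2s-1}\Big(\frac{\rho F'(\rho)}{F(\rho)}+\mathrm{const}+\Oo(e^{-\delta\rho})\Big)d\rho .
\]
The constant and the exponentially small term contribute entire functions, and what remains is \eqref{e:Z}.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Proposition \ref{p:reg} gives the assertions about $\zreg$, since $\dim\Gamma>0$ when $n$ is even. Propositions \ref{p:sing} and \ref{p:Z} give the continuation of $\zsing$ and its expansion. The value $f_\xi(-\xi)$ and the leading term of $g_\xi$ are read off from \eqref{e:f} and \eqref{e:g}.

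Finally, $\sum_{\mu_j>0}\mu_j^{-s}$ converges for large $\Re s$ and continues holomorphically to $\Re s>\frac n2$. By Landau's theorem, a Dirichlet series with positive coefficients is singular at its abscissa of convergence \cite[Theorem 10]{HR}. So the series converges for $\Re s>\frac n2$. \qed

\end{document}
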